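\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{Projective manifolds without vanishing cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the smooth complex projective varieties whose hyperplane sections have no vanishing cohomology. The problem goes back to Katz's work on Lefschetz pencils, and was solved by Zak for surfaces. Apart from two explicit series, these varieties are the Mori fiber spaces whose general fiber has dual defect at least the dimension of the base, and certain Fano manifolds of Picard number one, characterized numerically. In particular, they are all covered by lines, except for the quadratic Veronese varieties.
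\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the vanishing cycles of a Lefschetz pencil are homologous to zero. This is the exceptional case of Picard--Lefschetz theory, the one in which Katz's condition (A) from \cite{Katz} can fail, and which needs separate treatment in \cite{Deligne}.

Let $X\subseteq\PP^N$ be a smooth connected complex projective variety of dimension $n\ge2$, let $L=\cO_X(1)$, and let $H$ be a smooth hyperplane section. The vanishing cycles span the kernel of $H_{n-1}(H,\QQ)\to H_{n-1}(X,\QQ)$, whose dimension is
$$\nu(X):=b_{n-1}(H)-b_{n-1}(X).$$
Let $X^*$ be the dual variety and $\df(X)=N-1-\dim X^*$ the dual defect, so that a linear space has defect equal to its dimension. If $\df(X)>0$, a general pencil has no singular member, and $\nu(X)=0$. For odd $n$ the converse holds, since a vanishing cycle has self-intersection $\pm2$. Building on \cite{Ein}, Beltrametti, Fania and Sommese \cite{BFS} reduced the study of positive defect to that of \emph{prime Fano manifolds}, by which we mean Fano manifolds with $\Pic=\ZZ\cdot L$.

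For even $n$ one can have $\nu(X)=\df(X)=0$, and the problem is to say when. Zak \cite{Zak} proved that the only surfaces with $\nu=0$ are the plane, the Veronese surface and the scrolls; see \cite{Lvovski} for another proof. Lanteri and Struppa \cite{LS} took up the general question, and obtained results in low dimensions through adjunction theory. In arbitrary dimension, Katz showed that the exceptional case disappears after a sufficiently high Veronese embedding. Dimca and Saito \cite{DS} sharpened this: $\nu(X)>0$ whenever $L$ is a product of two very ample line bundles, unless $(X,L)=(\PP^n,\cO(2))$ with $n$ even.

Our main result covers all dimensions and all embeddings. Let $J$ be the bundle of $1$-jets of $L$, and let $\delta_i=c_i(J)\cdot L^{n-i}$ be the polar degrees of $X$.

\begin{introthm}\label{main}
We have $\nu(X)=0$ if and only if one of the following holds:
\begin{enumerate}
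\item $n$ is even, and $(X,L)$ is $(\PP^n,\cO(2))$, or the blow-up of $\PP^n$ along a linear subspace of dimension at most $\frac n2-2$, polarized by the quadrics through that subspace.
\item $n$ is even, and $(X,L)=(\PP^m\times Q^{n-m},\cO(1,1))$, where $Q^{n-m}$ is a quadric and $1\le m<\frac n2$.
\item There is an extremal contraction $\varphi\colon X\to Y$, with $0<\dim Y<n$, whose general fiber $F$ is a prime Fano manifold with $\df(F)\ge\dim Y$.
\item $X$ is a prime Fano manifold of index $\iota\ge\frac n2+1$, and either $\df(X)>0$, or $n$ is even and $n\delta_n=(2\iota-n)\delta_{n-1}$.
\end{enumerate}
Moreover, if $\df(X)=0$ in case (4), then $2\iota-n$ divides $n$.
\end{introthm}

Like \cite{BFS}, the theorem characterizes the prime Fano manifolds that occur, but does not enumerate them. Such a list would include a classification of all manifolds with positive dual defect, which we do not attempt.

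The first step is to show that in even dimension the problem is governed by a single Chern number,
$$\kappa(X):=n\,c_n(J)+(2K_X+nL)\cdot c_{n-1}(J).$$
This is the expected number of cuspidal members in a net of hyperplane sections (cf.\ \cite{Aluffi}).

\begin{introthm}\label{numerical}
If $n$ is even, then $\kappa(X)\ge12\,\nu(X)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu(X)=0$.
\item[(ii)] Every isolated singular point of every hyperplane section of $X$ is a node.
\item[(iii)] $\kappa(X)=0$.
\end{enumerate}
\end{introthm}

This is proved in \S\ref{hessian}; the inequality is derived in the Appendix from the identity of Libgober and Wood \cite{LW}. Condition (ii) means that the Hessian divisor on the conormal variety of $X$ is contracted by the map to $X^*$. The main work, in \S\ref{fibers}, is to analyze the fibers of this contraction. They turn out to contain lines or conics of large anticanonical degree, and Theorem~\ref{main} is then deduced in \S\ref{mori} using Mori theory.

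\begin{introcor}\label{nonvanishing}
If $K_X+\frac n2L$ is pseudo-effective, then $\nu(X)>0$. The same holds if $X$ is not covered by lines, unless $(X,L)=(\PP^n,\cO(2))$ with $n$ even.
\end{introcor}

\section{Main results}

\subsection{The set-up}\label{setup}
By enlarging the ambient space, we may assume that $c:=N-n\ge2$. Let $\check\PP$ be the space of hyperplanes. The \emph{conormal variety} $P\subset X\times\check\PP$ consists of the pairs $(x,h)$ such that the $1$-jet of $h|_X$ vanishes at $x$. It is smooth of dimension $N-1$, with projections
$$\pi\colon P\to X\quad\text{and}\quad\gamma\colon P\to\check\PP.$$
The image of $\gamma$ is $X^*$, and we identify the fiber $\gamma^{-1}(h)$ with the singular locus of $X\cap h$. We write $M=\gamma^*\cO(1)$ and omit $\pi^*$ from the notation. Since $P$ is the bundle of lines in the kernel of $\cO_X^{N+1}\to J$, we have
\begin{equation}\label{segre}
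\pi_*(M^{c-1+i})=c_i(J).
\end{equation}
In particular, $\df(X)=0$ if and only if $\delta_n>0$. Recall that in this case the general linear sections of $X$ of positive dimension also have defect $0$, and that their polar degrees are those of $X$.

The Hessians of the functions $h|_X$ define a map $\mathrm{Hess}\colon T_X\to\Omega_X\otimes L\otimes M$ of vector bundles on $P$.

\begin{lemma}\label{R}
If $\df(X)=0$, then $\det(\mathrm{Hess})$ defines an effective divisor $R$ on $P$, which is also defined by the maximal minors of $d\gamma$. We have
$$R\sim2K_X+nL+nM,\qquad K_P\sim R+L-NM,\qquad\kappa(X)=R\cdot M^{N-2}\ge0.$$
\end{lemma}

\begin{proof}
The tangent space of $P$ at $(x,h)$ consists of the pairs $(v,\dot h)$ with $\dot h(x)=0$ and $d_x\dot h=-\mathrm{Hess}(v)$. Thus $d\gamma$ takes values in the subbundle $\mathcal N\subset\gamma^*T_{\check\PP}$ defined by
\begin{equation}\label{contact}
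\dot h(x)=0,
\end{equation}
whose quotient is $L\otimes M$. The map $T_P\to\mathcal N$ is the identity on $T_{P/X}$, and induces $-\mathrm{Hess}$ on the quotients. Its determinant is not identically zero, because $\gamma$ is generically finite. This gives the first assertion and the two linear equivalences. The last formula follows from (\ref{segre}).
\end{proof}

\subsection{From vanishing cycles to the Hessian divisor}\label{hessian}

\begin{proof}[Proof of Theorem~\ref{numerical}]
The inequality is part of Proposition~\ref{identity}, and it gives (iii)$\Rightarrow$(i).

The implication (i)$\Rightarrow$(ii) is standard. An isolated singular point which is not a node has Milnor number at least $2$. Since its Dynkin diagram is connected \cite{AGV}, its Milnor fiber contains two cycles with nonzero intersection number. These lie on a nearby smooth hyperplane section and are homologous to zero in $X$, so $\nu(X)>0$.

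Finally, assume (ii). If $\df(X)>0$, then $\df(X)\equiv n\pmod2$ by Landman's parity theorem (see \cite{Ein}). Hence $M^{N-2}=0$, and $\kappa(X)=0$ by (\ref{segre}). If $\df(X)=0$, then every point of $R$ lies on a curve contracted by $\gamma$, and all such curves lie in $R$. Therefore $\gamma$ drops the dimension of every component of $R$, and $\kappa(X)=R\cdot M^{N-2}=0$.
\end{proof}

\subsection{From the Hessian divisor to lines and conics}\label{fibers}
In this section we assume that $n=2r$ and $\nu(X)=\df(X)=0$. For a curve $C$ contracted by $\gamma$, Lemma~\ref{R} gives
\begin{equation}\label{even}
R\cdot C=2(K_X+rL)\cdot C\in2\ZZ.
\end{equation}

\begin{proposition}\label{dichotomy}
At least one of the following holds:
\begin{enumerate}
\item[(a)] A general point of $X$ lies on a smooth conic $C\subset X$ with $-K_X\cdot C=n+1$.
\item[(b)] Every component of $R$, of multiplicity $k$, is covered by lines $\ell$ which are contracted by $\gamma$ and satisfy $-K_X\cdot\ell=r+\frac k2$.
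\end{enumerate}
\end{proposition}

Let $E$ be a component of $R$, let $Z=\gamma(E)$, and write $\dim Z=N-2-g$. We have just seen that $g\ge1$. Choose a general linear subspace $\Pi\subseteq\check\PP$ of dimension $g+2$ and a point $z\in\Pi\cap Z$; thus $z$ is a general point of $Z$. By Bertini's theorem,
$$S:=\gamma^{-1}(\Pi)$$
is smooth of dimension $g+1$. The fiber $\gamma^{-1}(z)$ has dimension $g$, and its $g$-dimensional components are prime divisors on $S$ contained in $R$. Let $u_0,\dots,u_{g+1}$ be affine coordinates on $\Pi$ centered at $z$, viewed as functions on $S$ near this fiber.

\begin{lemma}\label{slice}
With this notation, the following hold:
\begin{enumerate}
\item The fiber $\gamma^{-1}(z)$ lies in a linear space $T\simeq\PP^{g+1}$.
\item If $G$ is a reduced union of $g$-dimensional components of $\gamma^{-1}(z)$, of degree $e$, then $(R+G)|_G\sim(e-g-3)L$.
\item Every nonzero effective divisor $D$ on $S$ supported on $\gamma^{-1}(z)$ satisfies $D^2\cdot L^{g-1}<0$.
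\item Let $G$ be a $g$-dimensional component of $\gamma^{-1}(z)$, of multiplicity $k$ in $R|_S$, and let $j=\min_i\mathrm{ord}_G(u_i)$. Then the sections of $\cO_G(-jG)$ induced by the $u_i$ define the Gauss map of the hypersurface $G\subset T$. We have $k\ge(g+1)j-1$, and $k\ge2j$ if $G$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By generic smoothness, the image of $d\gamma$ contains $T_zZ$ at a general point of each component of $\gamma^{-1}(z)$. By (\ref{contact}), we may take for $T$ the intersection of the hyperplanes belonging to the embedded tangent space of $Z$ at $z$.

(2) Compute $\omega_G$ by adjunction in $T$ and in $S$, using Lemma~\ref{R}.

(3) Cutting by $g-1$ general hyperplanes of $\PP^N$ gives a smooth surface, on each component of which $\gamma$ is generically finite. The divisor $D$ restricts to a nonzero contracted curve, and the Hodge index theorem applies.

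(4) Write the points of $\Pi$ near $z$ as $z+\sum u_ih_i$, and put $x_i=h_i(x)$. Since $\Pi$ is transverse to $Z$, the $x_i$ are homogeneous coordinates on $T$. Equation (\ref{contact}) reads $\sum x_i\,du_i=0$ on $S$. Near a general point of $G$, write $G=\{t=0\}$ and $u_i=t^js_i$, so that
$$j\Big(\sum x_is_i\Big)dt+t\sum x_i\,ds_i=0.$$
Setting $t=0$ gives $\sum x_is_i=0$ on $G$, and wedging with $dt$ gives $\sum x_i\,ds_i=0$ on $G$. Hence also $\sum s_i\,dx_i=0$ on $G$, so $(s_i)$ is the tangent hyperplane of $G$.

Since $\gamma$ is transverse to $\Pi$, the divisor $R|_S$ is defined by the $(g+1)$-fold wedge products of the $du_i$. These vanish to order at least $(g+1)j-1$ along $G$. If $G$ is a line, its Gauss map is constant. After a linear change of coordinates only one $u_i$ then has order $j$, and the bound improves to $2j$.
\end{proof}

The next two lemmas are proved under the following assumption:
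\begin{itemize}
\item[$(*)$] No component of $R$ with $g=1$ is swept out by smooth conics $C$ which are contracted by $\gamma$ and satisfy $R\cdot C=-2$.
\end{itemize}

\begin{lemma}\label{curves}
Assume $(*)$ and $g=1$. Then the one-dimensional part $C$ of $\gamma^{-1}(z)$ is a line, it has multiplicity $2$ in $R|_S$, and $R\cdot C=-2$.
\end{lemma}

\begin{proof}
The curve $C=\sum C_i$ is a reduced plane curve of degree $e=\sum e_i$. Put $a_i=-C_i^2>0$. All components of $R|_S$ are contracted by $\gamma$, so near $C$ we can write $R+C=\sum m_iC_i$. By Lemma~\ref{slice}(4) we have $m_i\ge2$, and $m_i\ge3$ if $C_i$ is a line.

Applying Lemma~\ref{slice}(2) to $C_i$, to $C_i+C_l$ and to $C$, we get
\begin{equation}\label{numerics}
R\cdot C_i=e_i(e_i-4)+a_i,\qquad C_i\cdot C_l=e_ie_l,\qquad(R+C)\cdot C_i=(e-4)e_i
\end{equation}
for $l\ne i$. By Lemma~\ref{slice}(3), the last equality forces $e\le3$. It can be rewritten as
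$$m_ia_i=e_i\Big(4-e+\sum_{l\ne i}m_le_l\Big).$$
The first equality in (\ref{numerics}) and (\ref{even}) give $a_i\equiv e_i\pmod2$. By Lemma~\ref{slice}(3) again, some component, say $C_1$, satisfies $R\cdot C_1<0$. Thus $(e_1,a_1)$ is $(1,1)$, $(2,2)$ or $(3,1)$, and $R\cdot C_1=-2$. The second case is excluded by $(*)$.

In the third case $C=C_1$ and $m_1=3$, so $j=1$ in Lemma~\ref{slice}(4). The Gauss map of the cubic $C$ is then given by sections of a line bundle of degree $1$. This is impossible, since on an integral curve of arithmetic genus one such a bundle has $h^0=1$.

So $C_1$ is a line with $a_1=1$. If $C=C_1$, then $m_1=3$ and we are done. We rule out the three other configurations.

\emph{Two lines.} Here $m_1=2+m_2$ and $m_2(a_2-1)=4$. As $a_2$ is odd, we get $m_2\le2$, a contradiction.

\emph{Three lines.} Here $m_1=1+m_2+m_3$ and $m_2(a_2-1)=2(1+m_3)$. Hence $m_2$ divides $1+m_3$, and likewise $m_3$ divides $1+m_2$. This is impossible for $m_2,m_3\ge3$.

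\emph{A line and a conic.} Here $m_1=1+2m_2$ and $m_2(a_2-4)=4$. As $a_2$ is even, we get $m_2=2$, $a_2=6$ and $m_1=5$. The orders in Lemma~\ref{slice}(4) therefore satisfy $j_1\le2$ and $j_2=1$. The line bundle $\cO_C(-j_1C_1-C_2)$ has degree $j_1-2$ on $C_1$, and has a section which is nonzero there, so $j_1=2$. Its degrees on $C_1$ and $C_2$ are then $0$ and $2$, and so it has $h^0=2$. But the Gauss map of the conic $C_2$ requires three independent sections.
\end{proof}

\begin{lemma}\label{higher}
Assume $(*)$ and $g\ge2$. Then $\gamma^{-1}(z)$ has a single component $G$ of dimension $g$. It is a hyperplane or a quadric in $T$, and $R|_G\equiv-kL$, where $k$ is the multiplicity of $E$ in $R$.
\end{lemma}

\begin{proof}
\emph{Step 1: uniqueness.} Suppose that $G\ne G'$ are two such components, of degrees $e$ and $e'$. Their intersection cycle in $T$ represents both $e'L\cdot G$ and $eL\cdot G'$. On $S$ we thus have
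$$e'\,G^2\cdot L^{g-1}=e\,G\cdot G'\cdot L^{g-1}\ge0,$$
contradicting Lemma~\ref{slice}(3). So $G$ is unique, and $E|_S=G$ near the fiber.

Put $A=-E|_G$, so that $A\cdot L^{g-1}>0$. By the Lefschetz theorem, which applies to singular hypersurfaces of $T$, the group $H^2(G,\ZZ)/\ZZ L$ is torsion-free, and is zero for $g\ge3$. In particular, $A$ is ample if $g\ge3$.

\emph{Step 2: no other component of $R$ meets $G$.} Suppose that $E'\ne E$ does, and define $Z'$ and $g'$ as for $E$. Since $z$ is general we have $Z\subseteq Z'$, and $Z\ne Z'$ by Step 1. Hence $g'<g$, and a general fiber of $E'\to Z'$ is disjoint from $E$.

Assume first that $g'\ge2$, so that $A$ is ample. Specializing a general fiber of $E'\to Z'$, we get a nonzero effective $g'$-cycle $W$ in $\gamma^{-1}(z)$ with $E\cdot L^{g'-1}\cdot W=0$. Each component $W_0$ of $W$ either lies in $G$, or meets the hypersurface $G\subset T$ in a member of $|eL|_{W_0}|$. In both cases a positive multiple of $L^{g'-1}\cdot W_0$ is represented by a curve on $G$. Hence $E\cdot L^{g'-1}\cdot W<0$, a contradiction.

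Thus $g'=1$ for every such $E'$. By Lemma~\ref{curves} and specialization, $E'\cap\gamma^{-1}(z)$ is a union of lines $\ell$ with
$$E\cdot\ell=0\quad\text{and}\quad R\cdot\ell=-2.$$
This set has dimension at most $g-1$ by Step 1, so the components of the divisor $E'\cap G$ are among its components, and are themselves unions of such lines. It follows that $A$ is not ample, so $g=2$. It also follows that $G$ is not a cone, since all curves on a cone are numerically proportional. Intersecting the formula in Lemma~\ref{slice}(2) with $\ell$ gives $e=3$. Writing $R=kE+R'$, that formula becomes
$$(k+1)A\sim2L+R'|_G.$$
Since $A$ has degree zero on each component of $R'|_G$, it is nef, and $(k+1)A^2=2A\cdot L$.

Let $\Gamma$ be the moving part of the curve cut on $G$ by a general polar quadric. An irreducible cubic surface which is not a cone is either normal, or singular along one line $\ell_0$, where it generically has normal crossings. In the first case $\Gamma\sim2L$. In the second the polar quadric cuts $\Gamma+2\ell_0$, while a plane through $\ell_0$ cuts $2\ell_0$ plus a line. In both cases $A\cdot\Gamma\ge A\cdot L$. On the other hand, by Lemma~\ref{slice}(4) a nonzero section of $jA$ vanishes on $\Gamma$, and $k+1\ge3j$. We obtain
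$$0<A\cdot L\le A\cdot\Gamma\le jA^2=\frac{2j}{k+1}A\cdot L\le\frac23A\cdot L,$$
which is absurd.

\emph{Step 3: conclusion.} We now have $R|_G=-kA$, and so $(k+1)A\sim(g+3-e)L$. By Step 1, $A\equiv aL$ for an integer $a\ge1$. Since $k\ge g$, we get $g+3-e\ge a(g+1)$. Hence $a=1$ and $e\le2$.
\end{proof}

To deal with the case when $(*)$ fails, we need a parity statement.

\begin{lemma}\label{parity}
Let $C\subset X$ be a smooth conic with $K_X\cdot C$ odd, and let $p,q\in C$ be general. Then the line $\overline{pq}$ is not contained in $X$, and the deformations of $C$ in $X$ through $p$ and $q$ form a family of dimension at most $1$.
\end{lemma}

\begin{proof}
If the plane of $C$ were contained in $X$, then $C$ would be numerically twice a line. This proves the first assertion.

Suppose that $B$ is an irreducible projective family of conics in $X$ through $p$ and $q$, containing $C$, with $\dim B\ge2$. The planes through $\overline{pq}$ form a $\PP^{N-2}$. None of them lies in $X$, so the map $B\to\PP^{N-2}$ is finite; let $\cO_B(1)$ be the resulting ample line bundle. No member of $B$ contains $\overline{pq}$, so the universal conic has an equation
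$$uv=\Delta w^2.$$
Here $w=0$ is the line $\overline{pq}$, the sections $u$ and $v$ of $L$ define the tangent lines at $q$ and $p$, and $\Delta$ is a nonzero section of $\cO_B(2)$. The singular members have the form $\ell_p+\ell_q$, with $p\in\ell_p$ and $q\in\ell_q$. They are parametrized by the ample divisor $\{\Delta=0\}$, which is connected. Thus $K_X\cdot\ell_p$ and $K_X\cdot\ell_q$ do not depend on the member.

Now pull the family back to the normalization of a curve in $B$ through $[C]$. On the total space, up to the two sections contracted to $q$ and $p$, the linearly equivalent divisors of $u$ and $v$ are $\sum_b\mathrm{ord}_b(\Delta)\,\ell_{q,b}$ and $\sum_b\mathrm{ord}_b(\Delta)\,\ell_{p,b}$. Therefore $K_X\cdot\ell_p=K_X\cdot\ell_q$, and $K_X\cdot C$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
If $(*)$ holds, then (b) follows from Lemmas~\ref{curves} and~\ref{higher}, together with (\ref{even}). Otherwise, let $E$ be a component with $g=1$ which is swept out by conics $C$ as in $(*)$. These satisfy $-K_X\cdot C=n+1$, so to get (a) it is enough to show that $\pi(E)=X$.

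If not, then $E=\pi^{-1}(D)$ for a prime divisor $D\subset X$, and the normalization $\widetilde E$ is a projective bundle over the normalization $\widetilde D$. A general $C$ lifts to a component of a general fiber of $\widetilde E\to Z$. This fiber is smooth and avoids the singular locus of $\widetilde E$, so $K_{\widetilde E}\cdot C=-2$. Since $K_P\cdot C=(R+L)\cdot C=0$, we have $K_{P/X}\cdot C=n+1$. Thus $C$ lifts to the smooth locus of $\widetilde D$, with
$$-K_{\widetilde D}\cdot C=n+3.$$
The deformations of $\PP^1\to\widetilde D$ fixing two points then have dimension at least $(n+3)-(n-1)=4$. They give a family of conics in $X$ through two general points of $C$, of dimension at least $3$. This contradicts Lemma~\ref{parity}.
\end{proof}

\subsection{From lines and conics to the classification}\label{mori}
We freely use the basic theory of rational curves and extremal rays \cite{Kollar}, as well as the Kobayashi--Ochiai theorem. We also need the following results.

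\begin{enumerate}
\item[(F1)] Let $\mathcal V$ be a component of the Hilbert scheme of lines on $X$, with a member $\ell$. For an irreducible closed set $G\subseteq X$, let $\Loc(G)$ be the union of the members of $\mathcal V$ meeting $G$. Every curve in $\Loc(G)$ is numerically the sum of an effective $\QQ$-cycle on $G$ and a rational multiple of $\ell$. If $[\ell]$ is not in the span of the curves in $G$, and either $\mathcal V$ covers $X$ or $G$ is a point of $\ell$, then $\dim\Loc(G)\ge\dim G-K_X\cdot\ell-1$. See \cite[\S5]{ACO}.

\item[(F2)] If an extremal ray has length $l$ and locus $\mathrm{Exc}$, then each nontrivial fiber $G$ of its contraction satisfies $\dim\mathrm{Exc}+\dim G\ge n+l-1$ \cite{Wis2}. A Fano manifold $F$ of index greater than $\frac12\dim F+1$ has Picard number one \cite{Wis1}.

\item[(F3)] A prime Fano manifold $F$ with $\df(F)>0$ has index $\frac12(\dim F+\df(F))+1$ \cite{Ein}. If $\df(X)>0$, there is an extremal contraction $X\to Y$ of fiber type whose general fiber is a prime Fano manifold of defect $\df(X)+\dim Y$ \cite{BFS}.

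\item[(F4)] If two general points of $X$ lie on a smooth conic in $X$, then $(X,L)$ is a prime Fano manifold, a Segre product $\PP^a\times\PP^b$, a hyperplane section of such a product, $(\PP^n,\cO(2))$, or the blow-up of $\PP^n$ along a linear subspace, polarized by the quadrics through it \cite{IR}.
\end{enumerate}

\begin{lemma}\label{fibration}
Suppose that $n=2r$ and that $X$ is covered by lines of anticanonical degree at least $r+1$. Then there is an extremal contraction $\varphi\colon X\to Y$ of fiber type whose general fiber $F$ is a prime Fano manifold of index $\iota\ge r+1$. If $\df(F)>0$, then $\df(F)\ge\dim Y$. If $\df(F)=0$, then $\varphi$ contracts every line $\ell$ with $-K_X\cdot\ell\ge r+1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the contraction of an extremal ray on which $K_X+rL$ is negative. The ray has length at least $r+1$. If $\varphi$ were birational, by (F2) it would have a fiber component $G$ with $\dim G\ge r+1$. Applied to the covering lines, (F1) would give $\dim\Loc(G)\ge2r+1$, which is impossible. So $\varphi$ is of fiber type.

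Put $f=\dim F$. If $f=n$, then $X$ has Picard number one and contains lines. If $f<n$, then $F$ contains a rational curve $C$ with $rL\cdot C<-K_X\cdot C\le f+1\le2r$, and this is a line. In both cases $-K_F=\iota L$ for an integer $\iota\ge r+1$, and $\Pic(F)=\ZZ L$, using (F2) when $f<n$.

If $\df(F)>0$, then $\df(F)=2\iota-f-2\ge n-f$ by (F3). If $\df(F)=0$, then $F$ is not linear, so $f\ge\iota$ and $\dim Y<r$. For a point $x$ on a line $\ell$ with $-K_X\cdot\ell\ge r+1$, (F1) shows that $\dim\Loc(x)\ge r$. Hence $\varphi$ contracts some curve in $\Loc(x)$, and all these curves are numerically proportional to $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the conditions are sufficient. In (1), a general hyperplane section is a smooth quadric, or its blow-up along a linear subspace. In (2), it maps to $Q^{n-m}$, as a $\PP^m$-bundle over a smooth linear section and as a Zariski locally trivial $\PP^{m-1}$-bundle over the complement. In both cases it has no odd cohomology, so $\nu(X)=0$. In (4) we have $\df(X)>0$ or $\kappa(X)=0$, and in the latter case Theorem~\ref{numerical} applies.

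In (3) we may assume that $\df(X)=0$. Let $Y^\circ\subseteq Y$ be a smooth dense open set over which $\varphi$ is smooth, with fibers $F_y$ of constant defect. The closure of $\bigcup_{y\in Y^\circ}F_y^*$ is irreducible, has dimension at most $N-1$, and contains $X^*$. It is therefore equal to $X^*$, so every smooth hyperplane section $H$ is transverse to all these fibers.

Take a general tangent hyperplane, with its node on $F_y$ for some $y\in Y^\circ$, and a small ball $U\ni y$. For a nearby smooth $H$, the vanishing cycle $v$ lies in $H\cap\varphi^{-1}(U)$, which retracts onto $H\cap F_y$. Since $n-1\ge\dim F_y$, the Lefschetz theorem and Poincar\'e duality show that every class in $H_{n-1}(H\cap F_y,\QQ)$ is cut out by a class on $F_y$. Thus $v$ is cut out by a class on $X$, and so $v=0$ by the hard Lefschetz theorem. As all vanishing cycles are conjugate up to sign, $\nu(X)=0$.

\smallskip
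Conversely, assume that $\nu(X)=0$. If $\df(X)>0$, then (3) or (4) holds by (F3). So we assume that $\df(X)=0$, hence $n=2r$, and we go through the two cases of Proposition~\ref{dichotomy}. Whenever Lemma~\ref{fibration} applies, we put $f=\dim F$ and $m=\dim Y$.

\smallskip
\emph{Case} (b). The divisor $R$ has degree $n$ on the fibers of $\pi$, which have positive dimension. Hence some component of $R$ dominates $X$, and Lemma~\ref{fibration} applies. If $m=0$, the equality $\kappa(X)=0$ gives (4). Moreover, every component of $R$ then has multiplicity $2\iota-n$, so this number divides $n$. If $m>0$ and $\df(F)>0$, we have (3).

We show that $m>0$ and $\df(F)=0$ cannot occur. In that case the lines in (b) are contracted by $\varphi$, so $R\cap\pi^{-1}(F)$ is covered by curves contracted by $\gamma$. By (\ref{segre}),
$$0=R\cdot\pi^{-1}(F)\cdot M^{c+f-2}=n\,c_f(J|_F)-(2\iota-n)L\cdot c_{f-1}(J|_F).$$
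The bundle $J|_F$ is an extension of the jet bundle of $F$ by $L^{\oplus m}$. In terms of the polar degrees $d_i>0$ of $F$, we thus have
\begin{equation}\label{sum}
\sum_{i=0}^m\binom mi\big(n\,d_{f-i}-(2\iota-n)\,d_{f-i-1}\big)=0.
\end{equation}
Note that $f-m\ge2$. For $0\le i\le m$, the inequality $\kappa\ge0$ of Lemma~\ref{R}, applied to a general linear section of $F$ of codimension $i$, gives
$$(f-i)\,d_{f-i}\ge(2\iota-f-i)\,d_{f-i-1}\ge(2\iota-n)\,d_{f-i-1}.$$
Since $n>f$, every term of (\ref{sum}) is positive, a contradiction.

\smallskip
\emph{Case} (a). As $n+1$ is odd, $X$ is not a prime Fano manifold. In particular, the last assertion of the theorem has already been proved.

Suppose first that (F4) applies. A Segre product, or a hyperplane section of one, projects to the smaller factor with linear fibers of dimension at least $r$, so it satisfies (3). The blow-up of $\PP^n$ along $\PP^s$ is a $\PP^{s+1}$-bundle, which satisfies (3) when $s\ge r-1$. The remaining varieties are those in (1).

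Suppose now that two general points do not lie on a smooth conic. The conics in (a) move in a covering family of dimension $2n-2$. A general member therefore deforms with two general points $p,q$ on it fixed, and breaks into a line through $p$ and a line through $q$; recall that $\overline{pq}\not\subset X$. Since each of $p$ and $q$ is a general point of $X$, both lines are free. We get two covering families of lines, with members $\ell_1$ and $\ell_2$ of anticanonical degrees
$$\iota_1\ge r+1\quad\text{and}\quad\iota_2=n+1-\iota_1\le r.$$
Lemma~\ref{fibration} applies, with $m>0$. If $\df(F)>0$ we have (3), so assume that $\df(F)=0$. Then $\varphi$ contracts $\ell_1$, hence $\iota=\iota_1$ and $\varphi$ does not contract $\ell_2$. Applying (F1) to the second family and to $F$, we get
$$n\ge\dim\Loc(F)\ge f+n-\iota.$$
As $F$ is not linear, it follows that $\iota=f$, that $F$ is a quadric, and that $\iota_2=m+1$. Moreover $\Loc(F)=X$, so by (F1) the cone of curves of $X$ is spanned by $\ell_1$ and $\ell_2$.

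Let $\psi\colon X\to W$ be the contraction of $\ell_2$. Its fibers have dimension at least $m$ by (F2), and at most $m$ because $\varphi$ is finite on them. The general one is a linear $\PP^m$, so by \cite[Lemma~2.12]{Fujita} the variety $W$ is smooth and $X=\PP(\mathcal E)$, with tautological bundle $L$. A suitable ample $\QQ$-class on $Y$ pulls back to a class $A=L+\psi^*\alpha$. From $A^{m+1}=0$ we get $c_1(\mathcal E)+(m+1)\alpha\equiv0$, that is,
$$-K_{X/W}\equiv(m+1)A.$$
Hence $K_F\equiv\psi^*K_W|_F$, and the finite map $F\to W$ is \'etale. It is an isomorphism, since $\chi(\cO_F)=1$. Then $(\varphi,\psi)\colon X\to Y\times W$ is finite and birational, hence an isomorphism, and we are in case (2).
\end{proof}

\section{Consequences}

\subsection{Nonvanishing and examples}

\begin{proof}[Proof of Corollary~\ref{nonvanishing}]
In cases (2), (3) and (4) of Theorem~\ref{main}, the variety $X$ is covered by lines of anticanonical degree at least $\frac n2+1$. In (3) and (4) this follows from (F3) and Mori's theorem, by which a Fano manifold $F$ is covered by rational curves of anticanonical degree at most $\dim F+1$. In case (1), the divisor $K_X+\frac n2L$ has degree $-1$ on a general line of $\PP^n$. Finally, the blow-ups in (1) are covered by lines, namely the strict transforms of the lines meeting the center.
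\end{proof}

\begin{remark}
If $L$ is a product of two ample line bundles, then $X$ contains no lines. Corollary~\ref{nonvanishing} therefore contains the theorem of Dimca and Saito quoted in the Introduction, and shows that the two factors need not be very ample.
\end{remark}

\begin{example}
If $X^*$ is a normal hypersurface of degree $d$, then $\delta_n=d$ and $\delta_{n-1}=d(d-1)$. The identity in Theorem~\ref{main}(4) becomes $n=(2\iota-n)(d-1)$. It holds for the following prime Fano manifolds, where $j\ge2$:
$$
\begin{array}{c|cccc}
X&Q^{2j}&G(2,2j)&\text{Cayley plane}&LG(3,6)\\ \hline
(n,\iota,d)&(2j,2j,2)&(4j-4,2j,j)&(16,12,3)&(6,4,4).
\end{array}
$$
\end{example}

\begin{question}
Let $X$ be a prime Fano manifold with $\nu(X)=\df(X)=0$ and $2\iota-n\ge4$. Must $X$ be a quadric, a Grassmannian $G(2,2j)$, or the Cayley plane?
\end{question}

\subsection{Appendix: a Chern number identity}
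For $-1\le j\le n$, let $X_j$ be a general linear section of $X$ of dimension $j$. Let $A^i$ be the primitive part of $H^i(X)$, and let $B^j$ be the cokernel of $H^j(X)\to H^j(X_j)$. We write $\alpha_i=\dim A^i$ and $\beta_j=\dim B^j$, so that $\beta_{n-1}=\nu(X)$. For a pure Hodge structure $V$, put
$$w(V)=\sum_{p,q}(p-q)^2h^{p,q}(V).$$

\begin{proposition}\label{identity}
If $n$ is even, then
\begin{align*}
\tfrac13\kappa(X)={}&\big(3w(B^{n-1})+\beta_{n-1}\big)+w(A^n)+3w(B^{n-2})\\
&+\big(w(A^{n-1})-\alpha_{n-1}\big)+\big(w(B^{n-3})-\beta_{n-3}\big).
\end{align*}
In particular, $\kappa(X)\ge12\,\nu(X)$.
\end{proposition}

\begin{proof}
The last assertion follows from the formula, since $w(V)\ge\dim V$ when $V$ has odd weight.

Let $e_j$ be the Euler characteristic of $X_j$. The Libgober--Wood identity \cite{LW} states that
\begin{equation}\label{LW}
12\sum_{p,q}(-1)^{p+q}h^{p,q}(X_j)\big(p-\tfrac j2\big)^2=je_j+2c_1(X_j)c_{j-1}(X_j).
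\end{equation}
We add these identities for $j=n,n-1,n-2,n-3$, with coefficients $1,-3,3,-1$.

In the Lefschetz decomposition of $H^*(X_j)$, the space $A^i$ generates a string of length $l=\max\{j-i+1,0\}$, and the remaining summand is $B^j$. Hence
$$e_j=\sum_i(-1)^il\,\alpha_i+(-1)^j\beta_j,$$
while the left-hand side of (\ref{LW}) equals
$$\sum_i(-1)^i\big(3l\,w(A^i)+(l^3-l)\alpha_i\big)+3(-1)^jw(B^j).$$
The combination of the left-hand sides is therefore
\begin{equation}\label{left}
3w(A^n)+3w(A^{n-1})+9w(B^{n-1})+9w(B^{n-2})+3w(B^{n-3})+6\sum_{i\le n-1}(-1)^i\alpha_i.
\end{equation}

For the right-hand sides, note that $c(X_{n-k})$ pushes forward to $c(X)L^k(1+L)^{-k}$. Since $J$ is an extension of $L$ by $\Omega_X\otimes L$, we also have
$$c_n(J)=\big[c(X)(1+L)^{-2}\big]_n\quad\text{and}\quad c_{n-1}(J)=-\big[c(X)(1+L)^{-3}\big]_{n-1},$$
where the subscript denotes the codimension. It follows that
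$$\delta_n=e_n-2e_{n-1}+e_{n-2}\quad\text{and}\quad\delta_{n-1}=-e_{n-1}+2e_{n-2}-e_{n-3}.$$
Thus the terms $je_j$ contribute $n\delta_n+(n-3)\delta_{n-1}$. As $c_1(X_{n-k})=-K_X-kL$, the remaining terms contribute $2K_X\cdot c_{n-1}(J)+6(e_{n-2}-e_{n-3})$. So (\ref{left}) is equal to
$$\kappa(X)-3\delta_{n-1}+6(e_{n-2}-e_{n-3}).$$
The formula follows after substituting
\begin{align*}
\delta_{n-1}&=\alpha_{n-1}+\beta_{n-1}+2\beta_{n-2}+\beta_{n-3},\\
e_{n-2}-e_{n-3}&=\sum_{i\le n-2}(-1)^i\alpha_i+\beta_{n-2}+\beta_{n-3}.\qedhere
\end{align*}
\end{proof}

\end{document}
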